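\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{conj}{Conjecture}
\newtheorem{rem}{Remark}

\newcommand{\dbar}{\bar\partial}

\title[Pinching of minimal surfaces by the maximum principle]{Pinching of minimal surfaces in spheres\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C24, 53C42, 35B50.}
\keywords{minimal surfaces; the Simon conjecture; harmonic sequence; maximum principle}

\begin{document}

\begin{abstract}
U. Simon conjectured in 1980 that the Gaussian curvature of a closed minimal surface in a unit sphere is constant whenever it stays between $2/((s+1)(s+2))$ and $2/(s(s+1))$. Using Simons-type integral identities, Ding, Ge and Li reproved the cases $s=1,2$ and obtained an oscillation estimate for $s=3$. They later settled every case by spectral theory. We give a short proof of the cases $s=1,2,3$, and hence of their pinching theorem, from one classical local formula and the maximum principle.
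\end{abstract}

\maketitle

\section{Introduction}

The linearly full minimal immersions of round $2$-spheres into unit spheres were classified by E. Calabi in 1967 (cf. \cite{Cal}). Up to congruence there is one for each positive integer $s$, and its Gaussian curvature is $K(s)\coloneqq\frac{2}{s(s+1)}$. In 1980, U. Simon predicted that the curvature of a closed minimal surface cannot vary between two neighbouring values in this list (cf. \cite{KS}).

\begin{conj}[Simon]
Suppose that the Gaussian curvature $K$ of a closed minimal surface in $\mathbb{S}^N(1)$ satisfies $K(s+1)\le K\le K(s)$ for a positive integer $s$. Then $K\equiv K(s)$ or $K\equiv K(s+1)$.
\end{conj}

Surfaces are connected and immersed throughout, and need not be orientable. If $S$ denotes the squared norm of the second fundamental form, the Gauss equation reads
\begin{equation}\label{gauss}
2K=2-S.
\end{equation}
The cases $s=1,2,3$ therefore correspond to $S$ lying in $[0,\frac43]$, $[\frac43,\frac53]$ and $[\frac53,\frac95]$.

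The first two cases are classical (cf. \cite{BKSS,KS}), and early partial results for $s\ge3$ appear in \cite{BJRW,BW,Oka}. In \cite{DGL1}, Ding, Ge and Li derived integral identities involving three covariant derivatives of the second fundamental form. Their main theorem consists of the cases $s=1,2$ and the estimate \eqref{osc} below, which they refined in \cite{DGL2}. In \cite{DGL3} they proved the whole conjecture. That proof builds on the eigenvalue comparison of Lin, Wang and Xu \cite{LWX}, and uses the spectral theory of elliptic operators on line bundles, Dolbeault cohomology and unique continuation. A second proof, valid in all dimensions, is given in \cite{DGL4}. For surfaces it reduces to a Pestov-type identity and a min-max argument for a chain of elliptic operators \cite[Lemmas 3.7 and 4.3]{DGL4}, and this is the simplest earlier proof we know.

The purpose of this note is to prove the main theorem of \cite{DGL1} by elementary means. The argument yields the entire third gap.

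\begin{mainthm}\label{main}
Let $x\colon M\to\mathbb{S}^N(1)$ be a minimal immersion of a closed surface.
\begin{itemize}
\item[\emph{(i)}] When $0\le S\le\frac43$, either $S\equiv0$ or $S\equiv\frac43$.
\item[\emph{(ii)}] When $\frac43\le S\le\frac53$, either $S\equiv\frac43$ or $S\equiv\frac53$.
\item[\emph{(iii)}] When $\frac53\le S\le\frac95$, either $S\equiv\frac53$ or $S\equiv\frac95$. In particular, the extreme values of $S$ satisfy
\begin{equation}\label{osc}
S_{\max}-S_{\min}\ge\frac{134-114S_{\min}+\sqrt{\mathcal F}}{108},
\end{equation}
with $\mathcal F=(134-114S_{\min})^2+864(3S_{\min}-5)(9-5S_{\min})$.
\end{itemize}
\end{mainthm}

The proof uses the harmonic sequence of $x$, which produces nonnegative functions $\gamma_1=S,\gamma_2,\gamma_3,\dots$. If $\gamma_1,\dots,\gamma_{s-1}$ have no zeros, the $s$-th gap follows at once from the maximum principle. For $s=1,2$ this condition is automatic, and for $s=3$ we only have to exclude a zero of $\gamma_2$. Near such a zero, a Schwarz lemma keeps $\gamma_2$ small. This makes $\log S$ so strongly superharmonic that it drops by $\frac18$ within unit distance, whereas the pinching allows a drop of only $\log\frac{27}{25}$.

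\begin{rem}
The harmonic sequence and Lemma \ref{plucker} are classical \emph{(}cf. \emph{\cite{Cal,Chern,BJRW})}. Pinching arguments like Proposition \ref{unram}, for sequences without zeros, go back to Bolton, Jensen, Rigoli and Woodward \emph{(}cf. \emph{\cite{BJRW,BW})}. We include the proofs of both. The new step is the direct exclusion of zeros in Theorem \ref{nozero}. Its preparatory estimates are modelled on Ahlfors' proof of the Schwarz lemma \emph{(}cf. \emph{\cite{Ahl})}.
\end{rem}

\begin{rem}
Beyond textbook surface theory, we use only the strong maximum principle for smooth subharmonic functions. No integral identities, holomorphic differentials, elliptic regularity or spectral theory are needed, and the topology of $M$ plays no role. Unlike \emph{\cite{DGL3,DGL4}}, we do not treat the cases $s\ge4$.
\end{rem}

\section{Notation and local formulas}

Regard $x$ as a map into $\mathbb{C}^{N+1}$, with Hermitian product $\langle\,,\rangle$ linear in the first variable. Let $z$ be a local isothermal coordinate, write the metric as $\lambda|dz|^2$, and put $\partial=\partial/\partial z$, $\dbar=\partial/\partial\bar z$. Then
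\[
\Delta=\frac4\lambda\,\partial\dbar,\qquad \Delta\log\lambda=-2K,\qquad |\partial x|^2=\frac\lambda2 .
\]
Minimality means $\Delta x=-2x$, that is,
\begin{equation}\label{minimal}
\dbar\partial x=-|\partial x|^2x.
\end{equation}

The \emph{harmonic sequence} starts with $f_0=x$ on $U_0=M$. Given a nowhere vanishing $f_j$ on $U_j$, let $f_{j+1}$ be the component of $\partial f_j$ orthogonal to $f_j$, and set
\[
c_j\coloneqq\frac{|f_{j+1}|^2}{|f_j|^2},\qquad \gamma_j\coloneqq\frac{4c_j}{\lambda},\qquad U_{j+1}\coloneqq\{p\in U_j:\gamma_j(p)>0\}.
\]
A holomorphic change of coordinate $z=z(w)$ multiplies $f_j$ by $(dz/dw)^j$, and the change $z\mapsto\bar z$ replaces $f_j$ by $\bar f_j$. Hence $\gamma_j$ is a well-defined smooth nonnegative function on the open set $U_j\subset M$. Since $x$ is a real unit vector, we have $f_1=\partial x$, $\gamma_0=2$ and $U_1=M$. Finally, put
\[
\tau_1\coloneqq1,\qquad \tau_{j+1}\coloneqq\gamma_1^{\,j}\gamma_2^{\,j-1}\cdots\gamma_j\quad(j\ge1).
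\]
The function $\tau_{j+1}$ is smooth on $U_j$ and positive exactly on $U_{j+1}$.

\begin{lem}\label{plucker}
For every $j\ge1$,
\begin{equation}\label{key}
\Delta\log\tau_j=\gamma_j+j(j+1)K-2\quad\text{on }U_j.
\end{equation}
In particular, $\gamma_1=S$.
\end{lem}

\begin{proof}
Write $\ell_j=\log|f_j|^2$. We show by induction that, on $U_j$,
\begin{equation}\label{frenet}
\partial f_{j-1}=f_j+(\partial\ell_{j-1})f_{j-1},\qquad \dbar f_j=-c_{j-1}f_{j-1}.
\end{equation}
For $j=1$ this follows from $\ell_0=0$ and \eqref{minimal}. Assume it for some $j$. Then $\dbar f_j\perp f_j$, so $\partial|f_j|^2=\langle\partial f_j,f_j\rangle$ and
\begin{equation}\label{next}
\partial f_j=f_{j+1}+(\partial\ell_j)f_j.
\end{equation}
Apply $\dbar$ to \eqref{next}, and apply $\partial$ to the second equation of \eqref{frenet}, using the first one and $c_{j-1}=e^{\ell_j-\ell_{j-1}}$. This gives
\[
\dbar f_{j+1}+(\partial\dbar\ell_j)f_j+(\partial\ell_j)\dbar f_j=\partial\dbar f_j=-c_{j-1}f_j+(\partial\ell_j)\dbar f_j,
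\]
so $\dbar f_{j+1}=-(c_{j-1}+\partial\dbar\ell_j)f_j$. On the other hand, differentiating $\langle f_{j+1},f_j\rangle=0$ gives $\langle\dbar f_{j+1},f_j\rangle=-|f_{j+1}|^2$. Thus $c_{j-1}+\partial\dbar\ell_j=c_j$, which completes the induction.

The last identity says that $\Delta\ell_j=\gamma_j-\gamma_{j-1}$, whence $\Delta(\ell_1+\dots+\ell_j)=\gamma_j-2$. Since
\[
e^{\ell_1+\dots+\ell_j}=2^j(\lambda/4)^{j(j+1)/2}\,\tau_j
\]
and $\Delta\log\lambda=-2K$, we obtain \eqref{key}. For $j=1$ it reads $\gamma_1=2-2K$, which equals $S$ by \eqref{gauss}.
\end{proof}

\section{The cases $s=1,2$}

\begin{prop}\label{unram}
If $K(s+1)\le K\le K(s)$ and $U_s=M$, then $K\equiv K(s)$ or $K\equiv K(s+1)$.
\end{prop}

\begin{proof}
If $\gamma_s\equiv0$, then \eqref{key} gives $\Delta\log\tau_s=s(s+1)K-2\le0$ on the closed surface $M$. Hence $\tau_s$ is constant and $K\equiv K(s)$.

Otherwise the smooth function $\tau_{s+1}$ has a positive maximum on $M$. Wherever it is positive, \eqref{key} gives
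\[
\Delta\log\tau_{s+1}\ge(s+1)(s+2)K-2\ge0.
\]
By the strong maximum principle, the set of maximum points is open as well as closed. Hence $\tau_{s+1}$ is constant and $K\equiv K(s+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} \emph{(i)} and \emph{(ii)}]
We always have $U_1=M$. In case (ii), $\gamma_1=S>0$, so also $U_2=M$. Apply Proposition \ref{unram} with $s=1$ and $s=2$, respectively.
\end{proof}

\section{The case $s=3$}

In this section $\frac53\le S\le\frac95$, or equivalently $\frac1{10}\le K\le\frac16$. Then $U_2=M$, so
\[
T\coloneqq\gamma_2\qquad\text{and}\qquad R\coloneqq\tau_3=S^2T
\]
are smooth nonnegative functions on $M$. Taking $j=2$ in \eqref{key} gives $\Delta\log S=T+6K-2$, and therefore
\begin{equation}\label{eqS}
T-\tfrac75\le\Delta\log S\le T-1.
\end{equation}
Taking $j=3$ gives
\begin{equation}\label{eqR}
\Delta\log R\ge12K-2\ge-\tfrac45\qquad\text{wherever }R>0.
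\end{equation}

\subsection{An upper bound for $R$}

\begin{lem}\label{bound}
We have $R<8$ on $M$.
\end{lem}

\begin{proof}
We may assume $R\not\equiv0$. At a maximum point of $SR=S^3T$, \eqref{eqS} and \eqref{eqR} give $0\ge\Delta\log(SR)\ge T-\frac{11}5$. Hence $SR\le(\frac95)^3\cdot\frac{11}5<13$ everywhere, and $R<\frac35\cdot13<8$.
\end{proof}

\subsection{The absence of zeros}

\begin{thm}\label{nozero}
If $\frac53\le S\le\frac95$, then $T>0$ on $M$.
\end{thm}

\begin{proof}
Suppose that $T(p)=0$. Since $K\le\frac16$ and $2<\pi\sqrt6$, the map $\exp_p$ has no critical point in the disc $D=\{v\in T_pM:|v|\le2\}$. Pull back the metric and all functions to $D$, and put $r=|v|$. In polar coordinates the metric is $dr^2+J^2d\theta^2$, where $J$ vanishes at $r=0$ and $J_{rr}=-KJ\le0$. Thus $J_r/J\le1/r$, and for a radial function $\varphi$ we have
\begin{equation}\label{comp}
\Delta\varphi\le\varphi''+\varphi'/r\qquad\text{wherever }r>0\text{ and }\varphi'\ge0.
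\end{equation}

\emph{Step 1: $T\le2r^2$ on $D$.} Fix $\alpha\in[\frac85,2)$. The function $\psi=\alpha\log r-r^2/5$ is increasing for $0<r\le2$, so $\Delta\psi\le-\frac45$ by \eqref{comp}. As $R$ is smooth, nonnegative and zero at the centre, $R=O(r^2)$. Hence
\[
F\coloneqq Re^{-\psi}=R\,r^{-\alpha}e^{r^2/5}
\]
is continuous on $D$ and vanishes at the centre. By \eqref{eqR}, $\log F$ is subharmonic wherever $F>0$. So $F$ attains its maximum on the circle $r=2$, and Lemma \ref{bound} gives $F\le8\cdot2^{-\alpha}e^{4/5}$. Letting $\alpha\to2$, we get $R\le2e^{4/5}r^2$. Since $S^2\ge\frac{25}9>e^{4/5}$, it follows that $T=R/S^2\le2r^2$.

\emph{Step 2: the contradiction.} The smooth function $\varphi=r^2/4-r^4/8$ is increasing for $0\le r\le1$, with $\varphi(0)=0$ and $\varphi(1)=\frac18$. By \eqref{eqS}, \eqref{comp} and Step 1,
\[
\Delta(\log S+\varphi)\le(T-1)+(1-2r^2)\le0\qquad\text{for }r\le1.
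\]
The value of $\log S+\varphi$ at the centre is therefore at least its minimum on the circle $r=1$. Consequently
\[
S(p)\ge\tfrac53\,e^{1/8}>\tfrac53\cdot\tfrac98=\tfrac{15}8>\tfrac95,
\]
contrary to the hypothesis.
\end{proof}

\subsection{Proof of Theorem \ref{main} (iii)}
Theorem \ref{nozero} says that $U_3=M$. By Proposition \ref{unram} with $s=3$, either $S\equiv\frac53$ or $S\equiv\frac95$. In both cases $(3S_{\min}-5)(9-5S_{\min})=0$ and $134-114S_{\min}<0$, so $\sqrt{\mathcal F}=114S_{\min}-134$. Both sides of \eqref{osc} are then zero. \qed

\end{document}
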